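\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\bbX}{\mathbb X}
\newcommand{\cC}{\mathcal C}
\newcommand{\frp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tK}{\tilde K}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Torsors and the Lubin-Tate Tower of Fields]{Torsors and the Ramification of the Lubin-Tate Tower of Fields}
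\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carter and Strauch attached a tower of complete discretely valued fields $(K_n)_n$ to the deformations with level structure of a one-dimensional formal group of height $h$, and showed that it is strictly deeply ramified in Scholl's sense. We give a short proof which uses no Galois theory. We compute the tensor square of the ring of integers of $K_n$ over that of $K_{n-1}$, and read off from it both the degree and the module of differentials. In a last section, not needed for this proof, we settle a question left open by Carter and Strauch: for $h\ge 2$ the tower is never a Kummer tower.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\setcounter{subsection}{1}

Let $p$ be a prime and $\bbX$ a one-dimensional formal group of finite height $h\ge1$ over $\Fpb$. Using the torsion points of its universal deformation $X$, A.~Carter and M.~Strauch \cite{CS} define complete discretely valued fields of mixed characteristic
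\begin{equation}\label{tower}
K_0\subseteq K_1\subseteq K_2\subseteq\cdots .
\end{equation}
In outline, one takes the ring $R_n$ which classifies Drinfeld level-$n$ structures on $X$ and completes its fraction field at a prime above $p$, obtaining a field $K'_n$. If $\tK_0$ is the largest unramified extension of $K'_0$ inside $\bigcup_n K'_n$, then $K_0$ is the completion of $\tK_0$, and $K_n=K'_nK_0$. Details are in section \ref{construction}. We write $A_n$ for the ring of integers of $K_n$. Our purpose is to give a short proof of the main theorem of \cite{CS}:

\begin{thm}[Carter--Strauch]\label{result1}
The tower \eqref{tower} is strictly deeply ramified in the sense of \cite{Scholl}. More precisely, the residue field $k_n$ of $K_n$ satisfies $[k_n:k_n^p]=p^{h-1}$ for all $n\ge0$, and for all $n\ge2$
\[
[K_n:K_{n-1}]=p^h,\qquad \Omega_{A_n/A_{n-1}}\simeq (A_n/pA_n)^h .
\]
\end{thm}

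Scholl's theory then provides a field of norms with valuation ring $\varprojlim_n A_n/pA_n$.

The proof in \cite{CS} first determines prime factorizations in $R_n$, decomposition and inertia groups, and the Galois groups in the tower. From these it obtains the minimal polynomials of the torsion points, then a monomial basis and a presentation of $A_n$ over $A_{n-1}$, and finally the differentials. We replace these steps by a single isomorphism:
\[
A_n\otimes_{A_{n-1}}A_n\;\simeq\;A_n\ps{T_1,\dots,T_h}\big/\big([p](T_1),\dots,[p](T_h)\big)\qquad(n\ge2).
\]
It holds because two level-$n$ structures which agree at level $n-1$ differ by $h$ arbitrary $p$-torsion points. Over $A_n$ the series $[p](T)$ has Weierstrass degree $p$, which gives $[K_n:K_{n-1}]$. Its linear term is $pT$, which gives $\Omega_{A_n/A_{n-1}}$. Apart from these two properties of $[p](T)$ and textbook algebra, we use only the theorems of Lubin--Tate and Drinfeld that are needed to define the tower.

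Carter and Strauch also ask whether $K_\bullet$ is a \emph{Kummer tower}, that is, whether a single choice of $t_1,\dots,t_{h-1}\in K_0$ gives
\begin{equation}\label{kummer}
K_n=K_0\big(\mu_{p^n},t_1^{1/p^n},\dots,t_{h-1}^{1/p^n}\big)
\end{equation}
at every level $n$. For $h=2$ they show that \eqref{kummer} can be achieved for each $n$ separately and, if $p>3$, that no $t_1\in\tK_0$ works for all large $n$. They leave the case $t_1\in K_0$ open. The following contains both of their statements and answers the question.

\begin{thm}\label{result2}
Let $h\ge2$, and let $p$ be any prime.

{\rm (i)} For each $n$ there are $t_1,\dots,t_{h-1}\in K_0$ satisfying \eqref{kummer}.

{\rm (ii)} No $t_1,\dots,t_{h-1}\in K_0$ satisfy \eqref{kummer} for infinitely many $n$.
\end{thm}

Theorem \ref{result1} is proved in sections \ref{sec-level} and \ref{sec-deep}. Galois groups appear only in section \ref{sec-kummer}, which contains the proof of Theorem \ref{result2}. No result of \cite{CS} is used in either proof.

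\begin{rems}
(i) Lemma \ref{torsor} says that $\Spec R_n\to\Spec R_{n-1}$ is an $X[p]^h$-torsor for $n\ge2$. This is a reformulation of the inductive step in Drinfeld's construction of $R_n$ \cite[4.3]{Drinfeld}. Proposition \ref{square} is an instance of the familiar principle that a geometrically connected component of a torsor is a torsor under the identity component. Our contribution is to observe that these two facts suffice for Theorem \ref{result1}. We know of no earlier proof of that theorem other than the one in \cite{CS}. The fields $K'_n$ had been considered before by Kohlhaase \cite{Kohlhaase}.

(ii) The cocycle in the proof of \ref{result2}\,(i) is the one used in \cite[sec.~4]{CS}, and the idea of letting automorphisms over $K'_0$ act on Kummer classes also comes from there. Using a central element for this purpose is the device known from Sah's lemma. An analogue of \ref{result2}\,(ii) is due to Howe \cite[sec.~6.4]{Howe}: the universal extension of $p$-divisible groups over Katz's Igusa tower is not of Kummer type.
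\end{rems}

\section{Level structures and the fields $K_n$}\label{sec-level}

\subsection{The universal deformation and its level structures}
By \cite{LubinTate}, the universal deformation $X$ of $\bbX$ is defined over $R_0=W(\Fpb)\ps{u_1,\dots,u_{h-1}}$. The parameters $u_i$ and a coordinate $T$ on $X$ can be chosen so that multiplication by $p$ satisfies
\begin{equation}\label{pseries}
[p](T)\equiv pT \bmod T^2,\qquad [p](T)\equiv u_1T^p \bmod (p,T^{p+1}),
\end{equation}
cf.\ \cite[sec.~1]{StrauchGalois}. If $h=1$, the symbol $u_1$ stands for a unit of $R_0$. In all cases $u_1\notin pR_0$. By Weierstrass preparation, $[p](T)$ is the product of a unit of $R_0\ps{T}$ and a distinguished polynomial $P(T)\in R_0[T]$.

Let $\cC$ be the category of complete noetherian local $R_0$-algebras $S$ for which $R_0\to S$ is local and induces an isomorphism of residue fields. For such an $S$, let $X(S)$ be its maximal ideal with the group law given by $X$. Put $\Lambda_n=(p^{-n}\Z/\Z)^h$. For $n\ge1$, a \emph{level-$n$ structure} over $S$ is a homomorphism $\lambda:\Lambda_n\to X(S)$ such that
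\[
\prod_{\alpha\in\Lambda_1}\big(T-\lambda(\alpha)\big)\quad\text{divides}\quad [p](T)\quad\text{in } S\ps{T}.
\]
This condition involves only the restriction of $\lambda$ to $\Lambda_1$.

\begin{thm}[{Drinfeld \cite[4.3]{Drinfeld}}]\label{drinfeld}
For $n\ge1$, the functor of level-$n$ structures on $\cC$ is represented by a regular local ring $R_n$, and the natural map $R_{n-1}\to R_n$ is finite and flat.
\end{thm}

We regard a tensor square $B\otimes_AB$ as a $B$-algebra through its first factor.

\begin{lemma}\label{torsor}
For $n\ge2$ there is an isomorphism of $R_n$-algebras
\[
R_n\otimes_{R_{n-1}}R_n\simeq R_n[T_1,\dots,T_h]\big/\big(P(T_1),\dots,P(T_h)\big)
\]
under which the multiplication map to $R_n$ becomes $T_i\mapsto0$.
\end{lemma}

\begin{proof}
Both sides are finite local $R_n$-algebras with residue field $\Fpb$, so they lie in $\cC$. The left side represents pairs $(\lambda,\lambda')$ of level-$n$ structures which agree on $\Lambda_{n-1}$. By Weierstrass division the right side is $R_n\ps{T_1,\dots,T_h}/([p](T_1),\dots,[p](T_h))$. It therefore represents pairs $(\lambda,\delta)$, where $\lambda$ is a level-$n$ structure and $\delta$ is any homomorphism from $\Lambda_n/\Lambda_{n-1}\simeq(\Z/p)^h$ to $X(S)$. As $\Lambda_1\subseteq\Lambda_{n-1}$, the sum $\lambda+\delta$ is again a level structure. So $(\lambda,\delta)\mapsto(\lambda,\lambda+\delta)$ is an isomorphism of functors, which takes the locus $\delta=0$ to the diagonal. Now apply Yoneda's lemma.
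\end{proof}

\subsection{The tower $K_\bullet$}\label{construction}
We recall the construction of \cite[sec.~2.2]{CS}. Starting from $\frp_0=pR_0$, choose successively a prime $\frp_n$ of $R_n$ lying over $\frp_{n-1}$. Each $\frp_n$ has height one, and it is principal since $R_n$ is regular. Let $K'_n$ be the completion of $\Frac(R_n)$ for the $\frp_n$-adic valuation. It is finite over $K'_0$ and has residue field $k'_n=\Frac(R_n/\frp_n)$.

Let $K'_{n,u}$ be the maximal unramified extension of $K'_0$ in $K'_n$. Its residue field is the separable closure of $k'_0$ in $k'_n$ \cite[III, \S5]{Serre}. Working inside the completion of $K'_\infty=\bigcup_nK'_n$, we let $K_0$ be the closure of $\tK_0=\bigcup_nK'_{n,u}$, and put $K_n=K'_nK_0$. Let $A_n$, $\fm_n$ and $k_n$ be the valuation ring, maximal ideal and residue field of $K_n$. By construction, $\fm_0=pA_0$, and $k_0$ is the separable closure of $k'_0$ in $\bigcup_nk'_n$. As the fields are complete, $A_n$ is free of rank $[K_n:K_m]$ over $A_m$ for $m\le n$ \cite[II, \S2]{Serre}.

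Recall that a finite algebra over a complete noetherian local ring is the product of its completions at its maximal ideals. We call these its \emph{local factors}. The next lemma is a form of the standard fact that unramified base change preserves regularity.

\begin{lemma}\label{factor}
For $n\ge0$, the multiplication map from $C_n:=R_n\otimes_{R_0}A_0$ to $A_n$ identifies $A_n$ with a local factor of $C_n$. Moreover $\fm_n=\frp_nA_n$, and $k_n/k_0$ is finite and purely inseparable.
\end{lemma}

\begin{proof}
The ring $C_n$ is finite and free over $A_0$, so its local factors have dimension one. The map $C_n\to A_n$ passes through one of them, say $B$. Since $k_0/k'_0$ is separable,
\[
C_n/\frp_nC_n=k'_n\otimes_{k'_0}k_0
\]
is a finite product of fields. Its non-zero local quotient $B/\frp_nB$ is thus a field. So the maximal ideal of $B$ is the principal ideal $\frp_nB$, and $B$ is a complete discrete valuation ring.

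The kernel of $B\to A_n$ is a prime not containing $p$, hence is zero. Now $\Frac(B)$ is a complete subfield of $K_n$ containing $R_n$ and $K_0$, so it equals $K_n$. As $A_n$ is integral over $B$, we get $B=A_n$. In particular $k_n=k'_nk_0$. This field is purely inseparable over $k_0$, because $k_0$ contains the separable closure of $k'_0$ in $k'_n$.
\end{proof}

\section{Strict deep ramification}\label{sec-deep}
\setcounter{subsection}{1}\setcounter{equation}{0}

\begin{prop}\label{square}
For $n\ge2$ there is an isomorphism of $A_n$-algebras
\[
A_n\otimes_{A_{n-1}}A_n\simeq A_n\ps{T_1,\dots,T_h}\big/\big([p](T_1),\dots,[p](T_h)\big)
\]
under which the multiplication map to $A_n$ becomes $T_i\mapsto0$.
\end{prop}

\begin{proof}
We have $C_n=C_{n-1}\otimes_{R_{n-1}}R_n$. Base change of \ref{torsor} along $R_n\to A_n$ therefore gives
\[
D:=A_n\otimes_{C_{n-1}}C_n=A_n\otimes_{R_{n-1}}R_n\simeq A_n[T_1,\dots,T_h]\big/\big(P(T_1),\dots,P(T_h)\big).
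\]
By \ref{factor}, $A_n$ is a direct factor of $C_n$, and $C_{n-1}\to A_{n-1}$ is surjective. Hence $A_n\otimes_{A_{n-1}}A_n=A_n\otimes_{C_{n-1}}A_n$ is a direct factor of $D$. This factor is local: its maximal ideals correspond to those of $k_n\otimes_{k_{n-1}}k_n$, and $k_n/k_{n-1}$ is purely inseparable.

The multiplication map $D\to A_n$, which sends each $T_i$ to $0$, passes through this factor. So the factor is the completion of $D$ at the maximal ideal $(\fm_n,T_1,\dots,T_h)$, namely $A_n\ps{T_1,\dots,T_h}/(P(T_1),\dots,P(T_h))$. Finally, $P(T)$ and $[p](T)$ differ by a unit of $R_0\ps{T}\subseteq A_n\ps{T}$.
\end{proof}

In the terminology of \cite[1.1]{Scholl}, a complete discretely valued field is a \emph{$d$-big local field} if its residue field $k$ has characteristic $p$ and $[k:k^p]=p^d$.

\begin{prop}\label{big}
Each $K_n$ is an $(h-1)$-big local field.
\end{prop}

\begin{proof}
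The field $k'_0=\Frac\big(\Fpb\ps{u_1,\dots,u_{h-1}}\big)$ has the $p$-basis $u_1,\dots,u_{h-1}$. The extension $k_0/k'_0$ is separable algebraic, and $k_n/k_0$ is finite. So it is enough to recall that $[l:l^p]=[k:k^p]$ for an extension $l/k$ of either kind. In the separable case this follows from $l=k\otimes_{k^p}l^p$. In the finite case it follows from $[l:l^p][l^p:k^p]=[l:k][k:k^p]$ and $[l^p:k^p]=[l:k]$.
\end{proof}

\begin{dfn}[{\cite[1.3]{Scholl}}]\label{sdr}
Let $L_0\subseteq L_1\subseteq\cdots$ be $d$-big local fields of characteristic zero, with valuation rings $O_n$ and with the valuation normalized by $v(p)=1$. The tower is \emph{strictly deeply ramified} if, for some $n_0\ge0$ and some ideal $\xi\subseteq O_{n_0}$ with $0<v(\xi)\le1$, the following holds whenever $n>n_0$: the degree $[L_n:L_{n-1}]$ is $p^{d+1}$, and $(O_n/\xi O_n)^{d+1}$ is a quotient of the $O_n$-module $\Omega_{O_n/O_{n-1}}$.
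\end{dfn}

Together with \ref{big}, the next statement is Theorem \ref{result1}.

\begin{prop}\label{main}
For $n\ge2$ one has $[K_n:K_{n-1}]=p^h$ and $\Omega_{A_n/A_{n-1}}\simeq(A_n/pA_n)^h$. Hence $K_\bullet$ satisfies \ref{sdr} with $d=h-1$, $n_0=1$ and $\xi=(p)$.
\end{prop}

\begin{proof}
The left side of \ref{square} is free of rank $[K_n:K_{n-1}]$ over $A_n$. Since $u_1\notin\frp_0$, it is a unit in $A_n$. By the second congruence in \eqref{pseries}, the series $[p](T)$ thus has Weierstrass degree $p$ over $A_n$. Weierstrass division in each variable shows that the right side of \ref{square} is free of rank $p^h$. This gives the degree.

Next, $\Omega_{A_n/A_{n-1}}=I/I^2$, where $I$ is the kernel of the multiplication map $A_n\otimes_{A_{n-1}}A_n\to A_n$. Under \ref{square} we have $I=(T_1,\dots,T_h)$. By the first congruence in \eqref{pseries}, the relations $[p](T_i)=0$ become $pT_i=0$ modulo $(T_1,\dots,T_h)^2$. Therefore $I/I^2=\bigoplus_{i=1}^h(A_n/pA_n)\,T_i$.
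\end{proof}

\section{Can $K_\bullet$ be a Kummer tower?}\label{sec-kummer}

From now on $h\ge2$, and $v$ is the valuation with $v(p)=1$.

\subsection{Preliminaries on the Galois action}
For $n\ge1$ let $\lambda_n$ be the universal level-$n$ structure, and put $\alpha_n=(p^{-n},0,\dots,0)\in\Lambda_n$ and $y_n=\lambda_n(\alpha_n)$. The group $\GL_h(\Z/p^n)$ acts on the $R_0$-algebra $R_n$ by $g(\lambda_n(\alpha))=\lambda_n(g\alpha)$, compatibly as $n$ varies. We use three published results.

\begin{itemize}
\item[(a)] The extension $\Frac(R_n)/\Frac(R_0)$ is Galois with group $\GL_h(\Z/p^n)$ \cite[2.1.2]{StrauchDef}.
\item[(b)] The ideal $y_nR_n$ is a prime over $pR_0$. Its decomposition group is the stabilizer of the subgroup generated by $\alpha_n$, and its inertia group is
\[
G_n=\left\{g_{a,b}=\begin{pmatrix}a&b\\0&I_{h-1}\end{pmatrix}\ \middle|\ a\in(\Z/p^n)^\times,\ b\in(\Z/p^n)^{h-1}\right\},
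\]
see \cite[4.1]{StrauchGalois}.
\item[(c)] The ring $R_n$ contains $\mu_{p^n}$, and $g(\zeta)=\zeta^{\det g}$ for $\zeta\in\mu_{p^n}$ \cite[3.4]{StrauchComp}.
\end{itemize}

Setting $y_0=0$, we have $[p](y_n)=y_{n-1}$ for $n\ge1$. So the ideals $y_nR_n$ form a sequence of primes as in \ref{construction}. By (a) and the compactness of $\GL_h(\Z_p)$, any two such sequences are conjugate, and they give isomorphic towers. We may thus assume that $\frp_n=y_nR_n$ for $n\ge1$.

\begin{lemma}\label{galois}
For $n\ge1$ the extension $K_n/K_0$ is Galois with group $G_n$. It has degree $(p-1)p^{nh-1}$ and ramification index $(p-1)p^{n-1}$.
\end{lemma}

\begin{proof}
The extension $K'_n/K'_0$ is Galois with inertia group $G_n$. The field $K'_n\cap K_0$ is unramified over $K'_0$ and contains $K'_{n,u}$, so it equals $K'_{n,u}$. Hence $\Gal(K_n/K_0)=\Gal(K'_n/K'_{n,u})=G_n$.

By \eqref{pseries} we can write $[p](T)=pTf_1(T)+T^pf_2(T)$ in $R_0\ps{T}$, with $f_1(0)=1$ and $f_2(0)=u_1$. The elements $f_i(y_n)\in R_n$ are congruent to $f_i(0)$ modulo $y_n$, so they are units in $A_n$. The equation
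\[
y_{n-1}=py_nf_1(y_n)+y_n^pf_2(y_n)
\]
gives $v(y_1)=1/(p-1)$. For $n\ge2$ it gives $v(y_n)=v(y_{n-1})/p$, since inductively $v(y_{n-1})\le1<v(py_n)$. By \ref{factor}, $y_n$ is a uniformizer of $K_n$.
\end{proof}

\subsection{Radicals in the tower}
We begin with Theorem \ref{result2}\,(i), which is trivial for $n=0$.

\begin{prop}
For each $n\ge1$ there are $t_1,\dots,t_{h-1}\in K_0$ satisfying \eqref{kummer}.
\end{prop}

\begin{proof}
Let $\zeta$ generate $\mu_{p^n}$. We have $g_{a,b}\,g_{a',b'}=g_{aa',\,ab'+b}$, and $g_{a,b}(\zeta)=\zeta^a$ by (c). So for $1\le j\le h-1$ the map $g_{a,b}\mapsto\zeta^{b_j}$ is a $1$-cocycle of $G_n$ in $K_n^\times$. Hilbert's Theorem 90 yields $s_j\in K_n^\times$ with $g_{a,b}(s_j)=\zeta^{b_j}s_j$. Then $t_j:=s_j^{p^n}$ lies in $K_0$, and only the identity of $G_n$ fixes all of $\zeta,s_1,\dots,s_{h-1}$.
\end{proof}

\begin{prop}\label{power}
Suppose $t\in K_0$ is a $p^n$-th power in $K_n$ for infinitely many $n$. Then $t$ is a $p$-th power in $K_0$.
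\end{prop}

\begin{proof}
We may assume $t\neq0$.

\emph{Step 1: $t$ is a unit, and its residue class $\bar t$ lies in $k_0^{p^m}$ for every $m$.}
Let $a>1$ be an integer prime to $p$. By (b), the scalar matrix $a$ defines an isometric $K'_0$-automorphism $\sigma$ of $K'_\infty$. Its extension to the completion preserves $K_0$ and each $K_n$. On $K_n=K'_nK_0$ it commutes with $G_n$, because $a$ is central and $G_n$ fixes $K_0$. By (c), $\sigma(\zeta)=\zeta^{a^h}$ for $\zeta\in\mu_{p^n}$.

Suppose $t=s^{p^n}$ with $s\in K_n$. For $g\in G_n$ write $g(s)=\zeta s$ with $\zeta\in\mu_{p^n}$. Then $g(\sigma(s))=\sigma(\zeta s)=\zeta^{a^h}\sigma(s)$. So $\sigma(s)/s^{a^h}$ is fixed by $G_n$, and
\begin{equation}\label{divisible}
\sigma(t)/t^{a^h}\in(K_0^\times)^{p^n}.
\end{equation}
This holds for infinitely many $n$, hence for all $n$. The integer $(1-a^h)v(t)$ is then divisible by every $p^n$, so $v(t)=0$.

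Since $\bar t$ is algebraic over $k'_0$, it is fixed by a positive power of $\sigma$. Replacing $a$ by the corresponding power, we may assume $\sigma(\bar t)=\bar t$. Write $a^h-1=p^rc$ with $p\nmid c$. By \eqref{divisible}, $\bar t^{\,p^rc}$ is a $p^{m+r}$-th power in $k_0$ for every $m$. As Frobenius is injective, $\bar t^{\,c}$ is a $p^m$-th power, and as $p\nmid c$, so is $\bar t$.

\emph{Step 2.} Fix $n\ge1$ such that $t$ is a $p^n$-th power in $K_n$. By Step 1, after multiplying $t$ by the $p^n$-th power of a unit of $A_0$, we may assume $t\in1+pA_0$. If $t\notin1+p^2A_0$, then $(1+T)^{p^n}-t$ is an Eisenstein polynomial over $A_0$ with a root in $K_n$. This is impossible, because by \ref{galois} the ramification index of $K_n/K_0$ is not divisible by $p^n$.

So $t=1+p^2x$ with $x\in A_0$. Put $F(T)=p^{-2}\big((1+pT)^p-t\big)\in A_0[T]$. If $p$ is odd, then $F\equiv T-x \bmod p$. If $p=2$, then $F=T^2+T-x$ has a root in $A_n$. The residue class of this root is separable over $k_0$, so it lies in $k_0$ by \ref{factor}. In both cases the reduction of $F$ has a simple root in $k_0$. By Hensel's lemma $F$ has a root $z\in A_0$, and $t=(1+pz)^p$.
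\end{proof}

Theorem \ref{result2}\,(ii) now follows by comparing degrees.

\begin{cor}
No $t_1,\dots,t_{h-1}\in K_0$ satisfy \eqref{kummer} for infinitely many $n$.
\end{cor}

\begin{proof}
Otherwise $t_1$ is a $p$-th power in $K_0$, by \ref{power}. For $n\ge1$, a $p^n$-th root of $t_1$ then has degree at most $p^{n-1}$ over $K_0(\mu_{p^n})$. So \eqref{kummer} implies
\[
[K_n:K_0]\le(p-1)p^{n-1}\cdot p^{n-1}\cdot p^{n(h-2)}=(p-1)p^{nh-2},
\]
which contradicts \ref{galois}.
\end{proof}

\end{document}
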